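\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Rigidity of $n$-body motions with at most two varying distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a motion of $n\geq 3$ Newtonian bodies, with arbitrary positive
masses and in any dimension, is rigid as soon as all but two of its mutual
distances are constant. This settles two conjectures of Moeckel: the $n$-body
problem has no hinged solution, and the three-body problem has no partially
rigid solution.
\end{abstract}

\section{Introduction}

A motion of $n$ bodies with masses $m_i>0$ in $\mathbb{R}^d$ is a
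collision-free solution, on an open interval, of Newton's equations
\[
q_i''=\sum_{j\neq i}m_j\frac{q_j-q_i}{r_{ij}^3},\qquad r_{ij}=|q_i-q_j|.
\]
It is \emph{rigid} if all the $r_{ij}$ are constant. The rigid motions are
exactly the relative equilibria \cite{AC}. R.~Moeckel \cite{Mo24} asked how
many distances have to be fixed in order to force rigidity. He calls a motion
\emph{partially rigid} if some, but not all, of its mutual distances are
constant, and \emph{hinged} if exactly one of them varies. He made the
following conjectures.

\begin{conjecture}\label{c1}
For $n\geq 3$, the $n$-body problem in $\mathbb{R}^d$ has no hinged solution.
\end{conjecture}

\begin{conjecture}\label{c2}
The three-body problem in $\mathbb{R}^d$ has no partially rigid solution.
\end{conjecture}

These are relatives of Saari's conjecture, in which the quantity held constant
is the moment of inertia. For three bodies Moeckel proved Saari's conjecture
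with the help of a computer \cite{Mo05,Mo08}. He also obtained the first two
cases of conjecture \ref{c1}:

\bigskip

\textbf{Theorem (\cite{Mo24}).} \textit{For $n=3$ and $n=4$, the $n$-body
problem in $\mathbb{R}^d$ has no hinged solution.}

\bigskip

Conjecture \ref{c2} is known for three equal masses in the plane \cite{Mo25}.
Both conjectures are special cases of our result.

\begin{theorem}\label{main}
Let $n\geq 3$, $d\geq 1$ and $m_1,\dots,m_n>0$. If all the mutual distances of
a motion in $\mathbb{R}^d$ are constant, with at most two exceptions, then the
motion is rigid.
\end{theorem}

For $n=3$ this is a complete answer to Moeckel's question: one constant
distance is enough. For $n\geq4$ we do not claim that the number two is
optimal.

We use two different arguments, according to the transcendence degree of the
two exceptional distances. Neither needs a computer.

If the two distances are algebraically independent, the Zariski closure of the
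orbit contains complex motions with almost arbitrary initial distances. We send
these distances to infinity or to zero and rescale time, in the manner of
Zalcman \cite{Za} and Brody \cite{Br}. The limiting equations can be integrated,
and none of their solutions satisfies the constraints.

If they are algebraically dependent, they lie on an algebraic curve, and we
compare orders of growth at a well chosen point of this curve. The use of such
expansions in celestial mechanics goes back to the work of Moeckel \cite{Mo05}
and Hampton and Moeckel \cite{HM}; see also the singular sequences of Albouy and
Kaloshin \cite{AK}.

\section{Reduced equations}

The equations of this section come from Lagrange's reduction, in the form given
to it by Albouy and Chenciner \cite{AC}. Put the center of mass at the origin
and set
\[
M=\sum m_i,\qquad I=\frac1M\sum_{i<j}m_im_jr_{ij}^2,\qquad
U=\sum_{i<j}\frac{m_im_j}{r_{ij}}.
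\]
Motions are real analytic, and a motion of energy $h$ satisfies the
Lagrange--Jacobi identity
\begin{equation}\label{LJ}
I''=2U+4h.
\end{equation}
Let $a,b$ be the vectors $q_i-q_j$ associated with two distinct pairs of
bodies, and let
\[
r_a=|a|,\quad r_b=|b|,\quad s=r_a^2,\quad u=r_b^2,\quad
\alpha=r_a^{-3},\quad\beta=r_b^{-3},\quad R=\alpha-\beta .
\]
In sections 2, 3 and 4 we fix a motion satisfying the following hypothesis.

\medskip
\noindent(H) \textit{All the distances other than $r_a,r_b$ are constant, and
$r_a,r_b$ are not both constant.}

\begin{lemma}\label{nonconst}
$I$ is not constant. If $n\geq4$, then $U$ is not constant.
\end{lemma}

\begin{proof}
If $I$ is constant, so is $U$ by (\ref{LJ}). On a line $I=\mathrm{const}$ of the
quadrant $s,u>0$ the function $U$ is strictly convex, so it takes each value at
most twice. Hence $s$ and $u$ are constant, contrary to (H).

Suppose that $n\geq4$ and $U$ is constant. The accelerations are then bounded,
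so the motion extends to $\mathbb{R}$. The pairs other than $a,b$ form a
connected graph, so $I$ is bounded. Since $I''$ is constant, $I$ is constant,
which we have just excluded.
\end{proof}

\subsection*{Three bodies}

Take $a=q_3-q_1$ and $b=q_3-q_2$, and choose units in which $r_{12}=1$ and
$m_1+m_2=1$. Put $\mu=m_1m_2$ and $\nu=m_3/M$. The Jacobi vectors $x=q_2-q_1$
and $y=q_3-m_1q_1-m_2q_2$ satisfy $a=y+m_2x$, $b=y-m_1x$ and
\[
x''=-Px-m_3Ry,\qquad y''=-Qy-M\mu Rx,
\]
where $P=1+m_3(m_2\alpha+m_1\beta)$ and $Q=M(m_1\alpha+m_2\beta)$. Set
\begin{gather*}
\xi=x\cdot y,\quad\eta=y\cdot y,\quad f=x\cdot y',\quad g=x'\cdot y,\quad
k=x'\cdot y',\quad p=y\cdot y',\\
V=\frac{m_1}{r_a}+\frac{m_2}{r_b},\qquad W=m_2\alpha+m_1\beta+R\xi .
\end{gather*}
Then $s=\eta+2m_2\xi+m_2^2$, $u=\eta-2m_1\xi+m_1^2$ and $I=\mu+\nu\eta$. Using
$x\cdot x'=0$ and (\ref{LJ}), we obtain the closed system
\begin{equation}\label{sys}
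\begin{aligned}
\xi'&=f+g, & f'&=k-Q\xi-M\mu R,\\
\eta'&=2p, & g'&=k-P\xi-m_3R\eta,\\
p'&=MV+C,\qquad & k'&=-Pf-Qg-m_3Rp,
\end{aligned}
\end{equation}
where $C$ is a constant. Moreover $|x'|^2=-x\cdot x''=1+m_3W$. The derivative
of this identity is
\begin{equation}\label{constraint}
W'=-2Rg .
\end{equation}
The squared norm of the angular momentum $\mu\,x\wedge x'+\nu\,y\wedge y'$ is
conserved:
\begin{equation}\label{ang}
\mu^2|x'|^2+2\mu\nu(\xi k-fg)+\nu^2(\eta|y'|^2-p^2)=\mathrm{const}.
\end{equation}
By conservation of energy, $|y'|^2$ is an affine function of $V$ and $W$.

\subsection*{Four or more bodies}

Let $E$ be the space of formal combinations $v=\sum c_iq_i$ with $\sum c_i=0$.
For $w=\sum \tilde c_iq_i\in E$ put
$\langle v,w\rangle=\sum c_i\tilde c_i/m_i$. Orthogonality in $E$ always refers
to this product. Newton's equations become $v''=-Av$, with
\[
Av=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\langle q_i-q_j,v\rangle(q_i-q_j).
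\]
Thus $A=\Lambda+\alpha A_1+\beta A_2$, where $\Lambda,A_1,A_2$ are constant and
symmetric, and $A_1,A_2$ are multiples of the orthogonal projections onto $a$
and $b$. The operator $\Lambda$ is positive definite, because the pairs other
than $a,b$ form a connected graph.

Let $B$ and $\omega$ be the matrices, in an orthonormal basis of $E$, of the
forms
\[
v\cdot w=-\frac12\sum_{i,j}c_i\tilde c_jr_{ij}^2,\qquad
\omega(v,w)=v'\cdot w-v\cdot w' .
\]
We have $B=B_0+sD_1+uD_2$ with constant real symmetric matrices
$B_0,D_1,D_2$. From $v'\cdot w=\frac12((v\cdot w)'+\omega(v,w))$ and
\begin{equation}\label{third}
(v\cdot w)'''=(v'''\cdot w+3v''\cdot w')+(w'''\cdot v+3w''\cdot v')
\end{equation}
we get the reduced equations
\begin{equation}\label{red}
\omega'=[B,A],\qquad B'''=-(A'B+BA')-2(AB'+B'A)+[A,\omega].
\end{equation}

Let $\mathcal{L}$ be the space of linear combinations, with constant
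coefficients, of $s'$, $u'$ and the entries of $\omega$. The letter $\ell$
denotes an element of $\mathcal{L}$, which may change from one formula to the
next. By (\ref{red}),
\begin{equation}\label{ell}
\ell'=c_1s''+c_2u''+N,
\end{equation}
where $c_1,c_2$ are constants and $N$ is a polynomial in $s,u,\alpha,\beta$ of
degree at most one in $(s,u)$ and at most one in $(\alpha,\beta)$.

A term of $v''$ with constant coefficient contributes an element of
$\mathcal{L}$ to (\ref{third}). A term $\alpha a$ contributes
\begin{equation}\label{K}
(\alpha a)'\cdot w+3\alpha\, a\cdot w'
=\alpha'\,a\cdot w+2\alpha(a\cdot w)'-\alpha\,\omega(a,w),
\end{equation}
which equals $-(1/r_a)'$ for $w=a$. Let $\kappa_a$ and $\kappa_b$ be the total
masses of the two pairs. There are two possibilities.

\medskip
\emph{Adjacent pairs:} $a=q_3-q_1$, $b=q_3-q_2$. Put $c=r_{12}^2$,
$\omega_0=\omega(a,b)$ and
\[
\zeta_a=a\cdot(a-b)=\frac{c+s-u}2,\qquad \zeta_b=b\cdot(b-a)=\frac{c+u-s}2 .
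\]
Up to terms with constant coefficients, we have
$a''=-\kappa_a\alpha a-m_2\beta b$ and $b''=-\kappa_b\beta b-m_1\alpha a$, so
that $(a-b)''=m_3(\beta b-\alpha a)$. Applying (\ref{third}) to the constant
$|a-b|^2$, and computing $\omega_0'=a''\cdot b-a\cdot b''$, we find
\begin{gather}
\Psi+R\omega_0=\ell,\qquad\text{where }
\Psi=\alpha'\zeta_a+2\alpha\zeta_a'+\beta'\zeta_b+2\beta\zeta_b',\label{adj1}\\
\omega_0'=\alpha(\kappa_a\zeta_a-m_3s)-\beta(\kappa_b\zeta_b-m_3u)
+(\text{affine function of }s,u).\label{adj2}
\end{gather}

\emph{Disjoint pairs:} $a=q_2-q_1$, $b=q_4-q_3$. Now $a\perp b$, the product
$a\cdot b$ is constant, and $a\cdot w$ is an affine function of $s$ for every
$w\in E$. In particular $A_1D_2=D_2A_1=0$. For $w$ orthogonal to $a$ and $b$,
formulas (\ref{third}) and (\ref{K}) give
\begin{align}
s'''&=2\kappa_a(1/r_a)'+\ell,\label{dis1}\\
\kappa_a\alpha\,\omega(a,w)&=(a\cdot w)'''+\kappa_a\alpha'\,a\cdot w
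+2\kappa_a\alpha(a\cdot w)'+\ell,\label{dis2}\\
(\kappa_a\alpha-\kappa_b\beta)\,\omega(a,b)
&=(\kappa_a\alpha'+\kappa_b\beta')\,a\cdot b+\ell .\label{dis3}
\end{align}
In (\ref{dis1}), $\ell$ involves only $s'$ and $\omega(a,\cdot)$. The same
formulas hold with $a$ and $b$ exchanged.

\begin{lemma}\label{JF}
Let $n\geq4$. There are a linear combination $J$ of $s,u$ and a linear
combination $F$ of $1/r_a,1/r_b$, both with positive coefficients, such that
$J'''$ and $F'$ belong to $\mathcal{L}$. Unless $n=4$ and the pairs are
disjoint, we can take $F=U$ up to an additive constant.
\end{lemma}

\begin{proof}
Consider the graph on the $n$ bodies whose only edges are $a$ and $b$. Let
$S_1,S_2$ be two of its connected components, of masses $M_1,M_2$, and let $v$
be the difference of their centers of mass. Then $v''=-\Lambda v$, so
$(v\cdot v)'''\in\mathcal{L}$. On the other hand,
\[
v\cdot v=\mathrm{const}-\sum_{l=1,2}\frac1{M_l^2}
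\sum_{i<j\text{ in }S_l}m_im_jr_{ij}^2 .
\]
If the graph has an isolated vertex, take it for $S_2$ and let $S_1$ run over
the other components. This gives $I'''\in\mathcal{L}$, and $2U'=I'''$.
Otherwise $n=4$ and the pairs are disjoint. We then take
$J=\mathrm{const}-v\cdot v$, and obtain $F$ from (\ref{dis1}) and its analogue
for $u$.
\end{proof}

We make the choice $F=U+\mathrm{const}$ whenever the lemma allows it.

\begin{remark}
For $n\geq4$, conjecture \ref{c1} already follows from this lemma. Suppose that
$u$ is constant and write $r=r_a$. By (\ref{LJ}) we have $s''=2M/r+C_1$ and
$s'^2=8Mr+2C_1s+C_2$. So
$(1/r)''=\frac34s'^2r^{-5}-\frac12s''r^{-3}$ is a Laurent polynomial in $r$, in
which $r^{-4}$ has coefficient $5M$. But $(1/r)'\in\mathcal{L}$, and the right
side of (\ref{ell}) contains no term in $r^{-4}$.
\end{remark}

\section{Algebraically independent distances}

Assume in this section that $s$ and $u$ are algebraically independent over
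$\mathbb{C}$. Extend the scalar product of $\mathbb{R}^d$ bilinearly to
$\mathbb{C}^d$. Newton's equations define an algebraic vector field on the
smooth affine variety
\[
\{(q,q',(r_{ij}))\ :\ r_{ij}^2=(q_i-q_j)\cdot(q_i-q_j)\neq0\}.
\]
Let $Z$ be the Zariski closure of our orbit. Its ideal is stable under the
vector field, so the germ of complex motion through any point of $Z$ stays in
$Z$. The constant distances, the energy and the angular momentum keep their
values on $Z$. Hence all the identities of section 2 hold, with the same
constants, along these complex motions.

The map $(s,u):Z\to\mathbb{C}^2$ is dominant, so its image contains the
complement of an algebraic curve. We may therefore prescribe the initial values
of $s$ and $u$ outside this curve. We have no control on the initial
velocities, and this is the reason for rescaling time.

\begin{proposition}\label{ind3}
If $n=3$, then $s$ and $u$ cannot be algebraically independent.
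\end{proposition}

\begin{proof}
Choose real numbers $\xi_0>0$ and $\eta_0>2m_1\xi_0$ such that, for all large
$L$, there is a point of $Z$ with $(\xi,\eta)=(L\xi_0,L\eta_0)$. Consider the
motion which starts at this point. Let $\tau\in(0,1]$ be the largest number for
which $|\tau f|$, $|\tau g|$, $|\tau p|$ and $|\tau^2k|$ are at most $L$ at
$t=0$. We use the time $T=t/\tau$ and the unknowns
\[
\frac\xi L,\quad\frac\eta L,\quad\frac{\tau f}L,\quad\frac{\tau g}L,\quad
\frac{\tau p}L,\quad\frac{\tau^2k}L,\quad\frac{r_a}{\sqrt L},\quad
\frac{r_b}{\sqrt L}.
\]
Along a sequence $L\to\infty$, their initial values converge and so does
$\tau$. Near the limiting initial point, $P-1$, $Q$ and $R$ are $O(L^{-3/2})$,
while $V$ and $W$ are $O(L^{-1/2})$. So the rescaled systems (\ref{sys})
converge, and their solutions converge on a fixed disc. We keep the same letters
for the limits. They satisfy
\[
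\xi'=f+g,\quad\eta'=2p,\quad p'=0,\quad f'=k,\quad g'=k-\tau^2\xi,\quad
k'=-\tau^2f,
\]
with $\xi(0)=\xi_0$ and $\eta(0)=\eta_0$. In the limit $s=\eta+2m_2\xi$ and
$u=\eta-2m_1\xi$, and (\ref{constraint}), (\ref{ang}) become
\begin{equation}\label{lim3}
(R\xi)'+2Rg=0,\qquad 2\mu(\xi k-fg)=\nu p^2,
\end{equation}
where $R=s^{-3/2}-u^{-3/2}$ for some choice of branches. Since $s(0)>u(0)>0$,
we have $R(0)\neq0$.

The functions $\xi,\eta,f,g,k$ are entire. We claim that $s$ and $u$ have the
same zeros. Suppose that $s(T_0)=0\neq u(T_0)$, so that $\xi(T_0)\neq0$, and
continue the first equation of (\ref{lim3}) towards $T_0$. The term
$-\frac32s^{-5/2}s'\xi$ has the order of $s^{-3/2}/(T-T_0)$, whereas all the
other terms are $O(s^{-3/2})$. This is impossible, and the same argument applies
to a zero of $u$. As $\eta=m_1s+m_2u$ is a nonzero affine function, it follows
that $s$ and $u$ vanish at one point at most.

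Suppose $\tau>0$. We have $f''=-\tau^2f$ and $\xi''+\tau^2\xi=2f'$, so $\xi$ is
a nonzero combination of $e^{\pm i\tau T}$ with polynomial coefficients. Thus
the exponential polynomial $s=\eta+2m_2\xi$ involves at least two different
exponents. But it has finitely many zeros, so by Hadamard's factorization
theorem it is a polynomial times a single exponential. This is a contradiction.

Suppose $\tau=0$. By the choice of the scaling, $f,g,p,k$ do not all vanish at
$0$. Now $s$ and $u$ are polynomials of degree at most two. If both are
constant, then $p=k=f+g=0$, and (\ref{lim3}) gives $g=0$, which is excluded.
Otherwise both are multiples of positive powers of $T-T_0$. Since $m_1s+m_2u$ is
affine and nonzero, both have degree one. Therefore $k=0$ and
\[
\eta=2p(T-T_0),\qquad\xi=\sigma(T-T_0),\qquad\sigma=2p\,\xi_0/\eta_0\neq0 .
\]
The first equation of (\ref{lim3}) gives $g=\sigma/4$, hence $f=3\sigma/4$. The
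second one then reads $3\mu\xi_0^2+2\nu\eta_0^2=0$, which is absurd.
\end{proof}

\begin{proposition}\label{ind4}
If $n\geq4$, then $s$ and $u$ cannot be algebraically independent.
\end{proposition}

\begin{proof}
In this proof we drop the constant terms of $I$ and $U$, which only changes the
constant in (\ref{LJ}). Choose $s_0,u_0>0$ such that $Z$ has a point with
$(s,u)=(\varepsilon s_0,\varepsilon u_0)$ for all small $\varepsilon>0$, and
such that
\[
U,\quad F,\quad dI\wedge dF,\quad dJ\wedge dF
\]
are nonzero at $(s_0,u_0)$ for all choices of the square roots. These conditions
exclude finitely many ratios $s_0/u_0$.

Let $\tau\in(0,\varepsilon^{3/4}]$ be the largest number for which $|\tau s'|$
and $|\tau u'|$ are at most $\varepsilon$ at $t=0$. We use the time $T=t/\tau$
and the unknowns $s/\varepsilon$, $u/\varepsilon$. Take a sequence
$\varepsilon\to0$ along which the rescaled initial data, square roots included,
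converge and $\tau^2\varepsilon^{-3/2}\to\lambda\in[0,1]$. By (\ref{LJ}),
(\ref{ell}) and lemma \ref{JF}, we have the closed second order system
\[
I''=2U+\mathrm{const},\qquad (F-c_1s-c_2u)''=N .
\]
Here $N=O(\varepsilon^{-3/2})$. Since $dI\wedge dF\neq0$, the rescaled system
can be solved for the second derivatives, and its solutions converge on a fixed
disc. The limits, denoted again by $s,u$, satisfy
\[
I''=2\lambda U,\qquad F''=0,\qquad J''''=0 .
\]
For the last two equations we have used (\ref{ell}) and the fact that
$\tau^2\varepsilon^{-1}$ and $\tau^4\varepsilon^{-5/2}$ tend to $0$. The limit
is not constant. If $\lambda=0$ this follows from the choice of $\tau$, and if
$\lambda>0$ it follows from $U(0)\neq0$.

So $F$ and $J$ are nonzero polynomials in $T$, not both constant, with
$\deg F\leq1$ and $e=\deg J\leq3$. Since $dJ\wedge dF\neq0$, the functions
$r_a,r_b$ are algebraic in $T$. Continue them along a ray $T\to\infty$. After
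exchanging $a$ and $b$ if necessary, one of the following holds, where $\asymp$
means that the ratio is bounded above and below in modulus.
\begin{enumerate}
\item[(i)] $\deg F=1$. Then $s\to0$, and consequently $u\asymp T^e$ and
$s\asymp T^{-2}$.
\item[(ii)] $F$ is constant and $e\geq1$. Then $u\to\infty$, and consequently
$s$ has a finite limit $s_\infty\neq0$, $u\asymp T^e$ and
$s-s_\infty\asymp T^{-e/2}$.
\end{enumerate}

Suppose that the pairs are disjoint. Differentiating (\ref{dis1}) and passing to
the limit, we see that
\[
s''-2\kappa_a\lambda/r_a\quad\text{and}\quad u''-2\kappa_b\lambda/r_b
\]
are affine in $T$. If $\lambda=0$, then $s$ is a polynomial, contrary to both
(i) and (ii). Let $\lambda>0$. In case (ii) the first expression is a constant
plus a term $\asymp T^{-e/2}$, so it is not affine. In case (i), $u$ is a linear
combination of $J$ and $s$, so $u''$ is affine up to $O(T^{-4})$. But $1/r_b$
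differs from its limit by a term $\asymp T^{-e/2}$ if $e\geq1$, and by a term
$\asymp T^{-2}$ if $e=0$. So the second expression is not affine.

Suppose that the pairs are adjacent. In both cases (i) and (ii) we have
\[
\beta=o(\alpha),\qquad R'\sim\alpha'\neq0,\qquad
(\alpha+\beta)''\sim\alpha''\asymp\alpha'/T .
\]
We multiply (\ref{adj1}) by $\tau\varepsilon^{3/2}$ and use the unknown
$\tau\omega_0$. By (\ref{adj2}) the $T$-derivative of $\tau\omega_0$ converges,
and by (\ref{ell}) that of $\tau\varepsilon^{3/2}\ell$ tends to $0$. Evaluating
the derivative of (\ref{adj1}) at a point where the limit of $R'$ is not zero,
we see that $\tau\omega_0$ itself converges. Its limit, denoted again by
$\omega_0$, satisfies
\[
\frac c2(\alpha+\beta)'+R\omega_0=\mathrm{const},\qquad
\omega_0'=\frac{\lambda c}2(\kappa_a\alpha-\kappa_b\beta).
\]
If $\lambda>0$, then $R\omega_0\asymp T\alpha^2$ dominates the other terms of
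the first equation, which is impossible. If $\lambda=0$, then $\omega_0$ is
constant and $\frac c2(\alpha+\beta)''=-\omega_0R'$. This contradicts
$(\alpha+\beta)''\asymp R'/T$.
\end{proof}

\section{Algebraically dependent distances}

Assume now that $s$ and $u$ are algebraically dependent. Then
$\mathbb{C}(r_a,r_b)$ is the field of meromorphic functions on a compact Riemann
surface $\mathcal{C}$, and the motion describes an arc in $\mathcal{C}$. By
lemma \ref{nonconst}, there is a piece of this arc on which $I$ is a local
coordinate and $I'\neq0$. There we regard all functions of time as germs on
$\mathcal{C}$. We have
\begin{equation}\label{abel}
d(I'^2)=(4U+8h)\,dI,\qquad dt=dI/I',
\end{equation}
and the entries of $\omega'$ are meromorphic on $\mathcal{C}$. Hence $I'$, $t$
and $\omega$ can be continued analytically to the vicinity of any point
$\mathfrak{p}\in\mathcal{C}$, and the identities of section 2 are preserved.

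Let $1/z$ be a local coordinate vanishing at $\mathfrak{p}$. All estimates below
refer to the ray $z\to+\infty$. By (\ref{abel}), $I'^2$ is the sum of a
convergent Laurent series and a constant multiple of $\log z$. Therefore the
function
\[
\theta=z'/z
\]
satisfies $\theta^2\sim\mathrm{const}\cdot z^e(\log z)^j$, with $e\in\mathbb{Z}$
and $j\in\{0,1\}$. Moreover $z\partial_z\theta/\theta\to e/2$ and
$(z\partial_z)^2\theta=O(\theta)$. Since $d/dt=\theta\,z\partial_z$, every
nonzero meromorphic function $G$ has the following properties:
\begin{itemize}
\item $G^{(i)}=O(\theta^iG)$ for $i\leq3$;
\item $G'\asymp\theta G$ if $G$ has a zero or a pole at $\mathfrak{p}$;
\item $G''\asymp\theta^2G$ if $G$ has a pole at $\mathfrak{p}$ and $e>0$.
\end{itemize}
Also, the modulus of $\theta^2G$ always has a limit in $[0,\infty]$. From
(\ref{LJ}) and (\ref{abel}) we get
\begin{equation}\label{theta}
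\begin{aligned}
U+2h&=O\big(\theta^2(I-I(\mathfrak{p}))\big)
&&\text{if $I(\mathfrak{p})$ is finite,}\\
\theta^2&\asymp U/I&&\text{if $I$ and $U$ have poles at $\mathfrak{p}$.}
\end{aligned}
\end{equation}

\begin{proposition}\label{dep3}
If $n=3$, then $s$ and $u$ cannot be algebraically dependent.
\end{proposition}

\begin{proof}
If $R\equiv0$, then $W=\alpha=\beta$ is constant by (\ref{constraint}), contrary
to (H). So $R\not\equiv0$. Denote the derivative with respect to $\eta$ by a
subscript. By (\ref{constraint}) and (\ref{sys}) we have $g=p\gamma$ and
$f=p\varphi$, where $\gamma$ and $\varphi$ are the meromorphic functions defined
by
\begin{equation}\label{A0}
W_\eta=-R\gamma,\qquad\varphi+\gamma=2\xi_\eta .
\end{equation}
The other equations of (\ref{sys}) give
\begin{gather}
\big(p(\gamma-\varphi)\big)'=(Q-P)\xi+R(M\mu-m_3\eta),\label{A1}\\
2k_\eta=-P\varphi-Q\gamma-m_3R,\qquad k=(p\varphi)'+Q\xi+M\mu R.\label{A2}
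\end{gather}
Let $\mathfrak{p}$ be a pole of $\eta$. Since $(p^2)_\eta=MV+C$, we have
$p^2=O((1+|V|)\eta)$. A meromorphic function $G$ satisfies $G_\eta=O(G/\eta)$,
so
\[
(pG)'=(MV+C)G+2p^2G_\eta=O\big((1+|V|)G\big).
\]
If $V$ is bounded, the derivative of $(pG)'$ with respect to $\eta$ is
$O(G/\eta)$.

\medskip
\emph{First case: one of $s,u$ is finite at $\mathfrak{p}$.} By symmetry we may
suppose that it is $s$. Then $\xi\sim-\eta/(2m_2)$, $\beta\to0$ and
$1+|V|=O(\alpha)$. Also $R\sim\alpha$ and $W\sim\alpha\xi$, so $\gamma$ and
$\varphi$ are bounded. Equation (\ref{A1}) becomes
\[
O(\alpha)=\xi\big((m_1+m_3)\alpha-1+o(\alpha)\big).
\]
Hence $\alpha(\mathfrak{p})=1/(m_1+m_3)>0$, and $V$ is bounded. At
$\mathfrak{p}$ we now have $\xi_\eta=-1/(2m_2)$, $\gamma=-\xi_\eta$,
$\varphi=3\xi_\eta$ and $k_\eta=Q\xi_\eta$. So (\ref{A2}) gives
\[
Q+3P=2m_2m_3\alpha\quad\text{at }\mathfrak{p}.
\]
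This is impossible, because at $\mathfrak{p}$ we have $Q>0$ and
$P=1+m_2m_3\alpha$.

\medskip
\emph{Second case: $s$ and $u$ have poles at $\mathfrak{p}$.} Then $P\to1$ and
$Q,R,V\to0$. Equations (\ref{A0}) and (\ref{A2}) give
\[
\varphi=-m_3R\,(1+o(1))+o(\xi/\eta).
\]
The left side of (\ref{A1}) is therefore $O(|R|+|\xi/\eta|)$, and we obtain
\begin{equation}\label{A3}
\xi\sim-m_3R\eta,\qquad\varphi\sim-m_3R,\qquad\gamma=O(R).
\end{equation}
In particular $\xi=o(\eta)$, so $s\sim u\sim\eta$. It follows that
$\beta\sim\pm\alpha$, $R=O(\eta^{-3/2})$ and $R\xi=O(\eta^{-2})$. The function
$W$ vanishes at $\mathfrak{p}$, and $W_\eta=O(\eta^{-3})$ by (\ref{A0}). So
$W=O(\eta^{-2})$, and hence $m_2\alpha+m_1\beta=O(\eta^{-2})$. This forces
$m_1=m_2$ and $\beta\sim-\alpha$.

We now have $R\asymp\eta^{-3/2}$ and $s-u=2\xi\asymp\eta^{-1/2}$. Thus
$\alpha+\beta=(s^{-3}-u^{-3})/R=O(\eta^{-3})$ and
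\[
W\sim R\xi\sim-m_3R^2\eta\asymp\eta^{-2},\qquad\text{so that}\quad
W_\eta\sim2m_3R^2 .
\]
On the other hand $2\xi_\eta\sim-\xi/\eta\sim m_3R$, so $\gamma\sim2m_3R$ by
(\ref{A0}) and (\ref{A3}). Then (\ref{A0}) gives $W_\eta\sim-2m_3R^2$, a
contradiction.
\end{proof}

For $n\geq4$ we work at a pole of $F$, whenever $F$ is not constant. The next
lemma says that the motion there is slower than a binary collision.

\begin{lemma}\label{slow}
Let $n\geq4$ and let $\mathfrak{p}$ be a pole of $F$. Exchange $a$ and $b$ if
necessary so that $s=O(u)$. Then $s\to0$ and
\begin{enumerate}
\item[(1)] $\theta^2=o(\alpha)$;
\item[(2)] if $u=\mathrm{const}+O(s)$, then $U=o(1/r_a)$;
\item[(3)] $\beta/\alpha$ tends to a real limit $\leq0$. In particular
$R\asymp\kappa_a\alpha-\kappa_b\beta\asymp\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $s\to0$ and $\beta=O(\alpha)$. Suppose that $\alpha=O(\theta^2)$. Then
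$F''\asymp\theta^2F$, whereas (\ref{ell}) gives $F''=O(\theta^2(1+|u|))$. So
$u\to\infty$ and $U\asymp F=O(u)$. Since $I\asymp u$, (\ref{theta}) gives
$\theta=O(1)$, which contradicts $\alpha\to\infty$. This proves (1).

Under the assumption of (2), formula (\ref{theta}) gives
$U+2h=O(\theta^2s)=o(1/r_a)$.

For (3), either $\beta=o(\alpha)$ or $u\asymp s$. In the latter case (2)
applies. As the coefficients of $U$ are positive, $r_b/r_a$ tends to a negative
number.
\end{proof}

\begin{proposition}\label{depadj}
If $n\geq4$ and the pairs are adjacent, then $s$ and $u$ cannot be algebraically
dependent.
\end{proposition}

\begin{proof}
By lemma \ref{nonconst}, the function $F=U+\mathrm{const}$ has a pole
$\mathfrak{p}$, and lemma \ref{slow} applies. We claim that
\begin{equation}\label{claim}
s=o(\zeta_a),\qquad 1+|u|=o(\alpha\zeta_a),\qquad
\beta\zeta_b=O(\alpha\zeta_a),\qquad\omega_0'\asymp\alpha\zeta_a .
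\end{equation}
If $u\to0$, then $\zeta_a$ and $\zeta_b$ tend to $c/2$, and the claim follows
from (\ref{adj2}) and lemma \ref{slow}(3). Otherwise $\beta$ is bounded and
$U\asymp1/r_a$. Since $u=c+s-2\zeta_a$, lemma \ref{slow}(2) excludes
$\zeta_a=O(s)$. So $s=o(\zeta_a)$ and $\alpha\zeta_a\to\infty$. If moreover
$u\to\infty$, then $\zeta_a\asymp u$. This gives the first three assertions, and
shows that $\kappa_a\alpha\zeta_a$ dominates all the other terms of
(\ref{adj2}).

Now differentiate (\ref{adj1}):
\[
R'\omega_0+R\omega_0'=\ell'-\Psi' .
\]
By (\ref{ell}), (\ref{claim}) and lemma \ref{slow}(1), both
$\ell'=O(\alpha(1+|u|))$ and $\Psi'=O(\theta^2\alpha\zeta_a)$ are negligible
compared with $R\omega_0'\asymp\alpha^2\zeta_a$. Hence
\[
\omega_0'/\omega_0\sim-R'/R .
\]
Integrating along the ray, we get $|\omega_0|=|R|^{-1+o(1)}=|s|^{3/2+o(1)}$. But
the same relation gives
$\omega_0\asymp\omega_0'/\theta\asymp\alpha\zeta_a/\theta$, whose modulus is
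eventually larger than $|\alpha|^{1/2}|s|=|s|^{1/4}$. This is a contradiction.
\end{proof}

\begin{proposition}\label{depdis}
If $n\geq4$ and the pairs are disjoint, then $s$ and $u$ cannot be algebraically
dependent.
\end{proposition}

\begin{proof}
Choose an orthonormal basis of $E$ whose first two vectors are proportional to
$a$ and $b$. Let $\omega_a$ be the first row of $\omega$. For any matrix $X$,
let $X_*$ be the matrix obtained by deleting its first row and first column. Put
$\Omega=[D_2,\Lambda]$, a real skew-symmetric matrix. Since $A_1D_2=D_2A_1=0$,
equation (\ref{red}) gives, at any point where $s$ is finite,
\begin{equation}\label{om}
\omega'=u\Omega+O(1+|\alpha|+|\beta|),\qquad
\omega_*'=u\Omega_*+O(1+|\beta|).
\end{equation}

\emph{First step.} We find a point $\mathfrak{p}$ at which $u\to\infty$ and
$\theta\to0$, and at which one of the following holds:
\begin{enumerate}
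\item[(a)] $s$ has a finite nonzero limit and $u^{-3/2}=O(\theta^2)$;
\item[(b)] $s\to0$, $\theta^2\asymp1/(r_au)$ and
$\omega_a=o(|\theta u|+\|\omega_*\|)$.
\end{enumerate}

Suppose that $F$ is constant. Then $F>0$ and $u$ is not constant. Let
$\mathfrak{p}$ be a pole of $u$. At this point $s$ has a finite nonzero limit.
By lemma \ref{nonconst}, $U$ is a nonconstant affine function of $1/r_b$. So
(\ref{abel}) gives $I'^2\asymp u$ or $I'^2\asymp u^{1/2}$. As
$I'\asymp\theta u$, we get $\theta\to0$ and (a).

Suppose that $F$ is not constant, and take $\mathfrak{p}$ as in lemma
\ref{slow}. Every element of $\mathcal{L}$ is
$O(|\theta|+|\theta u|+\|\omega\|)$. Dividing (\ref{dis2}) and (\ref{dis3}) by
$\alpha$, and using lemma \ref{slow}(1) and (3), we obtain
\begin{equation}\label{oma}
\omega_a=O\Big(|\theta|+\frac{|\theta u|+\|\omega_*\|}{|\alpha|}\Big).
\end{equation}
In (\ref{dis1}) we have $(1/r_a)'\asymp\theta/r_a$, while $s'$ and
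$s'''=O(\theta^3s)$ are $o(\theta/r_a)$. So $\theta/r_a=O(\|\omega_a\|)$, and
(\ref{oma}) yields
\begin{equation}\label{key}
\theta\alpha/r_a=O(|\theta u|+\|\omega_*\|).
\end{equation}

We show that $u$ has a pole at $\mathfrak{p}$. Suppose that $u$ is bounded. If
$U$ has a pole, then $\theta\to\infty$ by (\ref{theta}). Integrating (\ref{om})
with $dt=dz/(z\theta)$ gives $\omega_*=O(\alpha\log z)$, contrary to
(\ref{key}). If $U$ has no pole, then $u\asymp s$, and $n=4$ by our choice of
$F$. So (\ref{oma}) also holds with $a$ and $b$ exchanged. The skew-symmetric
$3\times3$ matrix $\omega$ is determined by its first two rows. Hence
$\omega=O(\theta)$, again contrary to (\ref{key}).

Thus $u\to\infty$, and $\theta^2\asymp1/(r_au)$ by (\ref{theta}). If $\theta$
does not tend to $0$, then $u=O(1/r_a)$ and $\omega_*=O(u\log z)$, contrary to
(\ref{key}). So $\theta\to0$, and (b) follows from (\ref{oma}).

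\medskip
\emph{Second step.} Multiply the second equation of (\ref{red}) by $D_2$ and
take the trace. All the terms containing $\alpha$ or $\alpha'$ disappear,
because $A_1D_2=D_2A_1=0$. As $\theta\to0$, $\beta\to0$ and $s$ is bounded, what
remains is
\[
\tr(\Omega\omega)+O(|\beta|\,\|\omega\|)
=\big(4\tr(D_2\Lambda D_2)+o(1)\big)\,u' .
\]
Since $\Lambda$ is positive definite and $D_2\neq0$, this gives
\begin{equation}\label{last}
\tr(\Omega\omega)+O(|\beta|\,\|\omega\|)\asymp\theta u .
\end{equation}
In both cases (a) and (b), $\theta$ is asymptotic to a constant times a negative
power of $z$. Therefore $\int|dt|\asymp1/\theta$ and
$\int u\,dt\asymp u/\theta$.

In case (a), formula (\ref{om}) gives $\omega=\Omega\int u\,dt+O(1/\theta)$. If
$\Omega\neq0$, then $\tr\Omega^2<0$, and the left side of (\ref{last}) is
$\asymp u/\theta$. If $\Omega=0$, it is $O(\beta/\theta)=O(\theta)$. Both
contradict (\ref{last}).

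In case (b), it gives $\omega_*=\Omega_*\int u\,dt+O(1/\theta)$. If
$\Omega_*\neq0$, then $\omega_a=o(u/\theta)$, and the left side of (\ref{last})
is again $\asymp u/\theta$. If $\Omega_*=0$, then
$\omega_*=O(1/\theta)=O(\theta r_au)$, so $\omega=o(\theta u)$. Both contradict
(\ref{last}).
\end{proof}

\section{Proof of theorem \ref{main}}

Suppose that a motion of $n\geq3$ bodies has one or two nonconstant mutual
distances. Choose two distinct pairs $a,b$ among which are all the pairs whose
distance varies. Then (H) holds.

By propositions \ref{ind3} and \ref{ind4}, the functions $s$ and $u$ are
algebraically dependent. This is excluded by proposition \ref{dep3} if $n=3$,
and by propositions \ref{depadj} and \ref{depdis} if $n\geq4$. So there is no
such motion, and the theorem is proved.

A hinged motion has one nonconstant distance, and a partially rigid motion of
three bodies has one or two. Conjectures \ref{c1} and \ref{c2} follow.

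\begin{thebibliography}{9}

\bibitem{AC} A. Albouy, A. Chenciner, \emph{Le probl\`eme des $n$ corps et les
distances mutuelles}, Invent. Math. 131 (1998), 151--184.

\bibitem{AK} A. Albouy, V. Kaloshin, \emph{Finiteness of central configurations
of five bodies in the plane}, Ann. of Math. 176 (2012), 535--588.

\bibitem{Br} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer.
Math. Soc. 235 (1978), 213--219.

\bibitem{HM} M. Hampton, R. Moeckel, \emph{Finiteness of relative equilibria of
the four-body problem}, Invent. Math. 163 (2006), 289--312.

\bibitem{Mo05} R. Moeckel, \emph{A computer-assisted proof of Saari's conjecture
for the planar three-body problem}, Trans. Amer. Math. Soc. 357 (2005),
3105--3117.

\bibitem{Mo08} R. Moeckel, \emph{A proof of Saari's conjecture for the
three-body problem in $\mathbb{R}^d$}, Discrete Contin. Dyn. Syst. Ser. S 1
(2008), 631--646.

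\bibitem{Mo24} R. Moeckel, \emph{Partially rigid motions in the $n$-body
problem}, arXiv:2407.17812.

\bibitem{Mo25} R. Moeckel, \emph{Partially rigid motions in the planar
three-body problem}, preprint.

\bibitem{Za} L. Zalcman, \emph{A heuristic principle in complex function
theory}, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}

\end{document}
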